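\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,mathrsfs}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\scrX}{\mathscr X}\newcommand{\OO}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}\newcommand{\st}{\mathrm{st}}
\newcommand{\et}{\mathrm{\acute et}}\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Uniform Chabauty--Kim bounds at a prime of bad reduction and Wronskians of iterated integrals}
\author{Claude}
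\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g\ge2$ over a $p$-adic field $K$, with arbitrary reduction, and let $j$ be a unipotent Albanese map of $X$ of any depth. We bound the number of points of $X(K)$ which $j$ maps into a given subvariety of codimension at least $3$. The bound is explicit and does not depend on the reduction of $X$. This extends the uniform bounds of Stoll and of Katz, Rabinoff and Zureick-Brown from Chabauty's method to Kim's. For a curve over $\Q$ satisfying a suitable dimension inequality, we obtain a bound for the Chabauty--Kim set at any prime $p$ in terms of $p$, $g$, the number of bad primes, and dimensions of Selmer groups. The main tool is a chain of Wronskians, which turns iterated integrals into pluricanonical forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $X/\Q$ be a smooth projective geometrically integral curve of genus $g\ge2$ whose Jacobian has Mordell--Weil rank $r$. When $r<g$, Chabauty's method places $X(\Q)$ among the zeros of a $p$-adic integral, and Coleman \cite{Col} counted these zeros at a prime of good reduction. After work of Lorenzini--Tucker \cite{LT} and Stoll \cite{Sto06}, Katz and Zureick-Brown obtained the following form of the bound.

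\begin{theorem}[\cite{KZB}]
Suppose $r<g$ and $p>2r+2$, and let $\scrX$ be a proper regular model of $X$ over $\Z_p$. Then $\#X(\Q)\le\#\scrX^{\sm}(\F_p)+2r$.
\end{theorem}

Bad primes cannot be avoided if one wants uniformity, because the least good prime of $X$ can be arbitrarily large. But $\#\scrX^{\sm}(\F_p)$ is unbounded too, since the special fiber may contain long chains of rational curves. Stoll \cite{Sto19} dealt with this for hyperelliptic curves by treating each chain as a single annulus. The general case followed.

\begin{theorem}[\cite{KRZB}]\label{T:KRZB}
If $r\le g-3$, then $\#X(\Q)\le 84g^2-98g+28$.
\end{theorem}

Kim's method \cite{Kim05,Kim09} removes the restriction on $r$ by replacing the Jacobian with a unipotent fundamental group, and integrals with iterated integrals. It requires an inequality between dimensions of Selmer varieties, on which see the recent preprint \cite{Zeh}. The analogue of Coleman's bound is due to Balakrishnan--Dogra \cite{BD} in depth two and to Betts \cite{Bet} in every depth; see also \cite{BCL}. These bounds require good reduction at $p$. They also grow with the numbers of components of the other special fibers.

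\subsection{Main results}
Katz and Litt \cite{KL} developed iterated integration on semistable curves with the aim of making Kim's method uniform, and Betts raises the same possibility in \cite[\S1.1]{Bet}. We prove the required uniform bound, in every depth and for every reduction type.

Let $K/\Q_p$ be a finite extension with ramification index $e$ and residue field $\F_q$. Let $X/K$ be a curve of genus $g\ge2$, let $b\in X(K)$, and let $U$ be a finite-dimensional quotient of the unipotent de Rham fundamental group of $(X,b)$. Vologodsky's iterated integrals define the \defi{unipotent Albanese map}
\[
j\colon X(K)\longrightarrow A:=U/F^0U .
\]
The variety $A$ is an affine space with weighted coordinates. Write $W_m$ for the space of functions of weight at most $m$ on $A_{\C_p}$, and put $N_m=\dim W_m$. For $Z\subset A(\C_p)$, let $H_Z(m)$ be the dimension of the space of restrictions of $W_m$ to $Z$. Section~\ref{S:method} gives the details. Finally, put
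\[
B(N)=(6q+15N^3)\,e\,N^2g^2\log_2(2eN^5g).
\]

\begin{theorem}\label{T:main}
Let $Z\subset A_{\C_p}$ be a closed subvariety of codimension at least $3$. Then
\begin{equation}\label{E:hilbert}
\sum_{i=0}^m(m-i+1)H_Z(i)<N_m
\end{equation}
for all large $m$. For any $m$ satisfying \eqref{E:hilbert}, and whatever the reduction of $X$,
\[
\#\{x\in X(K): j(x)\in Z\}\le B(N_m).
\]
\end{theorem}

If $U$ is the abelianization, $Z$ is linear of dimension $r$, and $m=1$, then \eqref{E:hilbert} reads $r\le g-3$. So the two extra dimensions needed in Theorem~\ref{T:KRZB} suffice in every depth.

Now let $X$ be defined over $\Q$, with $b\in X(\Q)$, and let $p$ be any prime. Let $U^{\et}$ be a finite-dimensional Galois-equivariant quotient of the $\Q_p$-unipotent \'etale fundamental group of $X_{\overline\Q}$, and let $V_n$ be the graded pieces of its lower central series. Put
\[
d_n=\dim H^1_f(G_\Q,V_n),\qquad a_n=\dim H^1_f(G_{\Q_p},V_n).
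\]
Each point $x$ of $X$ has a path torsor $P^{\et}_x$. By the \defi{Chabauty--Kim set} $X(\Q_p)_U$ we mean the set of $x\in X(\Q_p)$ for which some class in $H^1(G_\Q,U^{\et}(\Q_p))$ restricts to $[P^{\et}_x]$ at $p$, and to the class of a point of $X(\Q_\ell)$ at every $\ell\neq p$. It contains $X(\Q)$.

\begin{theorem}\label{T:global}
Let $s$ be the number of primes $\ell\ne p$ of bad reduction, and suppose that $\sum d_n+s+3\le\sum a_n$. Let $N_m$ and $M_m$ be the coefficients of $T^m$ in
\[
(1-T)^{-1}\prod_n(1-T^n)^{-a_n}\qquad\text{and}\qquad(1-T)^{-s-3}\prod_n(1-T^n)^{-d_n}
\]
respectively. Then $M_m<N_m$ for all large $m$. For any $m$ with $M_m<N_m$,
\[
\#X(\Q_p)_U\le(5g-5)^sB(N_m),
\]
where $q=p$ and $e=1$.
\end{theorem}

Thus one may take $p=2$ for every curve, and no special fiber appears in the bound. For a single equation we obtain the following, in which the special fiber does appear.

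\begin{theorem}\label{T:coleman}
Let $K/\Q_p$ be unramified and let $\scrX$ be a proper regular model of $X/K$. Let $F$ be a nonconstant function on $A$ whose $U$-translates span a space of dimension $N$. If $p>N(N-1)(g-1)+2(N-1)$, then
\[
\#\{x\in X(K):F(j(x))=0\}\le(N-1)\,\#\scrX^{\sm}(\F_q)+N(N-1)(g-1).
\]
\end{theorem}

For an abelian integral $N=2$, and this is exactly the bound $\#\scrX^{\sm}(\F_q)+2g-2$ of Coleman and Lorenzini--Tucker, with their hypothesis $p>2g$.

\begin{remark}
For the rational points alone, height methods \cite{DGH,Kuh} give a bound in terms of $g$ and $r$ with no further hypothesis, and we do not improve on it. Those methods do not apply to the sets counted here. These consist of $p$-adic points which are not known to be algebraic, and they are the sets that Kim's method produces.
\end{remark}

\begin{remark}
No uniform bound exists in codimension $1$; see Example~\ref{ex:codim1}. We do not settle the case of codimension $2$.
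\end{remark}

\subsection{New ideas -- chains of Wronskians}
The proof of Theorem~\ref{T:KRZB} uses two facts. First, on an annulus with coordinate $t$, an abelian integral is a Laurent series plus multiples of $\Log t$ and $v(t)$, so two linear conditions make it analytic. Second, its derivative is a global differential, whose slopes are bounded in terms of $g$. Neither fact holds for iterated integrals.

In place of the first, we show that $\Log t$ and $v(t)$ enter $j$ through two one-parameter subgroups of $U$. Sweeping $Z$ by these subgroups costs two dimensions, regardless of the depth.

In place of the second, we choose a $U$-stable flag of functions on $A$. Each step of the flag has a Wronskian, which is a global pluricanonical form. Together these forms express every function in the flag as a repeated antiderivative of meromorphic functions with bounded slopes. On discs only the last Wronskian is needed, along with an estimate of Dwork and Robba \cite{DR}.

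The idea of counting zeros of iterated integrals by means of a differential operator is from \cite{BD,Bet}. The use of Hilbert series in Theorem~\ref{T:global} follows \cite{Bet}, and the treatment of the primes $\ell\neq p$ follows Betts--Dogra \cite{BeD}.

\subsection{Organization of the paper}
Section~\ref{S:method} recalls the unipotent Albanese map and describes it on discs and annuli. Section~\ref{S:wronskians} constructs the Wronskians and bounds zeros. Section~\ref{S:proofs} proves the three theorems. Section~\ref{S:examples} contains examples.

\section{The Method of Chabauty and Kim}\label{S:method}

\textbf{Some notation.} The valuation $v$ on $\C_p$ is normalized by $v(K^\times)=\Z$, and $\Log$ is the branch of the logarithm with $\Log p=0$. Functions and elements of $\Lie U$ may have coefficients in $\C_p$. For a Laurent series $f=\sum c_nt^n$, put $v_s(f)=\min_n(v(c_n)+ns)$. This valuation extends to quotients of Laurent series. An exponent attaining the minimum is \defi{dominant at $s$}. Dominant exponents do not decrease when $s$ decreases.

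\subsection{Discs and annuli}
A \defi{disc} in $X$ is an open analytic subspace which is $K$-isomorphic to $\{v(t)>0\}$. An \defi{annulus} is one which is $K$-isomorphic to $\{0<v(t)<\alpha\}$ for an integer $\alpha$. Their $K$-points satisfy $v(t)\ge1$ and $1\le v(t)\le\alpha-1$ respectively.

\begin{proposition}[{\cite[\S5]{Sto19}}]\label{P:cover}
For some $0\le\tau\le g$, the set $X(K)$ is covered by at most $(5q+2)(g-1)-3q(\tau-1)$ discs and at most $2g-3+\tau$ annuli. In particular, $6qg$ discs and $3g$ annuli suffice.
\end{proposition}

\subsection{The unipotent Albanese map}
We recall the construction of \cite{Kim09}. Paths starting at $b$ form a right $U$-torsor $P\to X$ with connection. The Hodge filtration gives an algebraic reduction $F^0P\subset P$ to the closed subgroup $F^0U$. For any local section $\gamma$ of $P$, define
\[
j_\gamma(x)=\gamma(x)^{-1}F^0P_x\in A=U/F^0U .
\]
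Then $j_{\gamma u}=u^{-1}j_\gamma$ for $u\in U$. Vologodsky \cite{Vol} constructs canonical paths between the points of $X$, compatible with composition and with finite extension of $K$. Let $\gamma^V(x)\in P_x$ be the canonical path from $b$ to $x$. The map $j$ is $j_{\gamma^V}$.

For $\xi\in\Lie U$ and a function $F$ on $A$, put $(\xi F)(a)=\frac{d}{d\kappa}F(\exp(\kappa\xi)a)|_{\kappa=0}$. Let $W_m$ be the space of functions killed by every product of $m+1$ such derivations. It is $U$-stable, $\xi W_m\subset W_{m-1}$, and $W_0=\C_p$.

Split the lower central series of $\Lie U$ as a vector space, and give the exponential coordinates on the $n$th summand weight $n$. By the Poincar\'e--Birkhoff--Witt theorem, $W_m$ consists of the functions whose pullback to $U$ has weighted degree at most $m$. Choose the splitting compatibly with $\Lie F^0U$, and choose a graded complement $\mathfrak a$ to $\Lie F^0U$. The map $(\xi,\eta)\mapsto\exp(\xi)\exp(\eta)$ from $\mathfrak a\times\Lie F^0U$ to $U$ is triangular, so it and its inverse respect weighted degrees. Hence
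\begin{equation}\label{E:series}
\sum_mN_mT^m=(1-T)^{-1}\prod_n(1-T^n)^{-\dim(\mathrm{gr}_n\Lie U/F^0)} .
\end{equation}

The following fact is due to Kim \cite{Kim09}. We include a proof to make clear that the reduction of $X$ plays no role.

\begin{lemma}\label{L:dense}
If $\gamma$ is a formal horizontal section of $P$ at a point of $X(\C_p)$ and $F\ne0$, then $F\circ j_\gamma\neq0$.
\end{lemma}

\begin{proof}
The statement is algebraic, so we may identify $\C_p$ with $\C$. Then $\gamma$ converges, and it continues to the universal cover of $X(\C)$. Its monodromy group is Zariski dense in $U$, since $U$ is a quotient of the unipotent completion of $\pi_1(X(\C))$. If $F\circ j_\gamma=0$, then $F$ vanishes on an orbit of this group. Such an orbit is Zariski dense in $A$.
\end{proof}

\subsection{$p$-adic integration on an annulus}
Let $D$ be a disc or an annulus in $X$, and fix $x_0\in D(K)$. For $x\in D(K)$, put $k(x)=v(t(x)/t(x_0))$ if $D$ is an annulus, and $k(x)=0$ if $D$ is a disc.

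The de Rham $H^1$ of a disc is zero, and that of an annulus is spanned by $dt/t$. So unipotent connections on a disc are trivial, and those on an annulus form the tensor category of nilpotent endomorphisms. Consequently each point of $P_{x_0}(\C_p)$ extends to a horizontal section $\gamma$ over $D$ of the following shape. On a disc, $\gamma$ is analytic. On an annulus,
\begin{equation}\label{E:log}
\gamma=\sigma\cdot\exp\big(\Log(t/t(x_0))\,R\big),
\end{equation}
where $\sigma$ is an analytic section of $P$ and $R\in\Lie U$. We call $\gamma$ a \defi{Coleman section}. It is Berkovich--Coleman transport inside $D$ \cite{Ber07}.

To compare $\gamma$ with $\gamma^V$ we use the following results of Katz and Litt \cite[\S1.2 and \S3]{KL}. Let $\Gamma$ be the dual graph of a regular semistable model of $X$ over a finite extension of $K$, and let $\Omega$ be the space of harmonic $1$-forms on $\Gamma$.
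\begin{itemize}
\item[(i)] Unipotent paths in $\Gamma$ lift uniquely to Frobenius-invariant paths on $X$, compatibly with composition. Transport along these lifts is Berkovich--Coleman transport.
\item[(ii)] Combinatorial iterated integration is multiplicative under composition, and it sends a directed edge to the exponential of the corresponding element of $\Omega^*$. It identifies the completed group algebra of $\pi_1(\Gamma)$ with the completed tensor algebra on $\Omega^*$, as Hopf algebras.
\item[(iii)] Vologodsky's path is the lift of the unique unipotent path whose combinatorial iterated integrals of positive length all vanish.
\end{itemize}

\begin{lemma}\label{L:vologodsky}
Let $\gamma$ be the Coleman section on $D$ with $\gamma(x_0)=\gamma^V(x_0)$. There is $\xi\in\Lie U$ such that $j_\gamma(x)=\exp(k(x)\xi)\,j(x)$ for all $x\in D(K)$.
\end{lemma}

\begin{proof}
If $D$ is a disc, its points reduce to a single smooth point of the minimal regular semistable model. The path in (iii) between two of them is then the constant path, so $\gamma^V=\gamma$ on $D(K)$.

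If $D$ is an annulus, choose the model so that the points $v(t)=1,\dots,\alpha-1$ of the skeleton of $D$ are vertices of $\Gamma$. They lie on a chain in $\Gamma$. The complement of the skeleton in $D$ is a union of open discs, so only trees are attached at the interior vertices of this chain. A harmonic form therefore takes the same value on all edges of the chain.

Let $I_x$ be the path along the chain from the reduction of $x_0$ to that of $x$. By (ii), its combinatorial integral is $\exp(k(x)\bar\xi)$, with $\bar\xi\in\Omega^*$ independent of $x$. Again by (ii), $\bar\xi$ lies in the Lie algebra of the unipotent fundamental group of $\Gamma$. The path in (iii) is thus the loop $\exp(-k(x)\bar\xi)$ followed by $I_x$. Lifting it by (i) and composing with $\gamma^V(x_0)$ gives $\gamma^V(x)=\gamma(x)\exp(k(x)\xi)$ for a fixed $\xi\in\Lie U$. This is the assertion.
\end{proof}

\subsection{Sweeping}
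For $Y\subset A(\C_p)$ and $\xi\in\Lie U$, put $Y^\xi=\bigcup_{\kappa\in\C_p}\exp(\kappa\xi)Y$.

\begin{lemma}\label{L:sweep}
We have $H_{Y^\xi}(m)\le\sum_{i=0}^mH_Y(i)$. If this sum is less than $N_m$, then there is a nonzero $F\in W_m$ which vanishes on $Y$ and satisfies $\xi F=0$.
\end{lemma}

\begin{proof}
For $F\in W_m$ we have $F(\exp(\kappa\xi)y)=\sum_{i=0}^m\kappa^i(\xi^iF)(y)/i!$, with $\xi^iF\in W_{m-i}$. This gives the inequality. The functions in $W_m$ which vanish on $Y^\xi$ form a space on which $\xi$ acts nilpotently. If this space is nonzero, then so is the kernel of $\xi$ on it.
\end{proof}

\section{Wronskians}\label{S:wronskians}

Throughout this section, $M$ is a $U$-stable space of functions on $A$ of finite dimension $N\ge2$. As $U$ is unipotent and acts transitively, $M$ has a basis $F_1=1,F_2,\dots,F_N$ in which $U$ acts by unitriangular matrices. Put
\[
\lambda=\log_2(2eN^5g)\ge7 .
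\]

\subsection{Pluricanonical forms}
Let $\gamma$ be a local horizontal section of $P$ and put $f_i=F_i\circ j_\gamma$. Let $\partial$ be a local vector field without zeros, dual to the form $\eta$. Define
\[
\omega_i=\Wr_\partial(f_1,\dots,f_i)\,\eta^{\otimes i(i-1)/2},\qquad
\Wr_\partial(f_1,\dots,f_i)=\det(\partial^{n-1}f_l)_{1\le n,l\le i}.
\]

\begin{proposition}\label{P:global}
The form $\omega_i$ does not depend on $\gamma$ or $\partial$. It is a nonzero global section of $(\Omega^1_X)^{\otimes i(i-1)/2}$, and so it has $i(i-1)(g-1)$ zeros.
\end{proposition}

\begin{proof}
Independence of $\partial$ is the usual transformation rule for Wronskians. Take a small affine open set $V\subset X$, an algebraic $\partial$ on $V$, and an algebraic section $h$ of $F^0P$ over $V$. Write $h=\gamma u$. Then $f_l=F_l(u)$, and $u^{-1}du$ is the connection form of $h$, which is regular on $V$.

It follows that $\partial^nf_l=(D_nF_l)(u)$, where $D_n$ is a left-invariant differential operator on $U$ with coefficients in $\OO(V)$, independent of $\gamma$. The determinant of the $D_{n-1}F_l$ is a regular function on $V\times U$. It is invariant under left translation, because $U$ acts on $F_1,\dots,F_i$ with determinant $1$. So it is a regular function on $V$. By Lemma~\ref{L:dense} the $f_l$ are linearly independent, and hence this function is nonzero.
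\end{proof}

The next lemma is the pluricanonical version of the slope bound in \cite[\S4]{KRZB}.

\begin{lemma}\label{L:slope}
Let $\omega\neq0$ be a global section of $(\Omega_X^1)^{\otimes\mu}$. On an annulus in $X$, write $\omega=w\,(dt/t)^{\otimes\mu}$. If $w$ has no zeros with $v(t)$ in an interval of positive length, then its dominant exponent there has absolute value at most $\mu(2g-1)$.
\end{lemma}

\begin{proof}
Work over $\C_p$, and let $\Sigma$ be the minimal skeleton of $X$. The exponent is constant on the interval, so we may shrink the interval. We may then assume that the corresponding segment either misses $\Sigma$ or lies inside an edge of $\Sigma$. A change of coordinate on an annulus multiplies $dt/t$ by a unit of constant absolute value, so it changes the exponent at most by a sign.

In the first case, we may assume that the subannulus is $\{s_1<v(z)<s_2\}$ inside an open disc with coordinate $z$. The exponent in $z$ is $\mu$ plus a number of zeros of $\omega$. It therefore lies between $\mu$ and $\mu+\mu(2g-2)$.

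In the second case, the exponent is a slope of $-\log\|\omega\|$ on $\Sigma$. By the slope formula \cite[\S2]{KRZB}, the divisor of this function is, up to sign, the difference between the retraction of $\operatorname{div}\omega$ and $\mu K_\Sigma$. Both are effective of degree $\mu(2g-2)$. Sum this divisor over a general sublevel set. The result is, up to sign, the sum of the absolute values of the slopes crossing that level. So every slope is at most $\mu(2g-2)$ in absolute value.
\end{proof}

\subsection{Zeros on a disc}
We first recall the estimate of Dwork and Robba, with its short proof.

\begin{lemma}[\cite{DR}]\label{L:DR}
Let $E$ be a space of dimension $N\geq1$ of meromorphic functions on $\{v(t)>0\}$, and let $n\ge1$. Let $G_{n,i}$ be the unique meromorphic functions such that $f^{(n)}/n!=\sum_{i=0}^{N-1}G_{n,i}f^{(i)}$ for all $f\in E$. Then for $s>0$,
\[
v_s(G_{n,i})\ge-(n-i)s-(N-1)e\lfloor\log_pn\rfloor .
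\]
\end{lemma}

\begin{proof}
Every meromorphic function $u$ satisfies $v_s(u^{(n)}/n!)\ge v_s(u)-ns$. Indeed, this is clear for power series, and Leibniz's rule extends it to quotients. This proves the case $N=1$.

In general, fix $0\ne u\in E$ and write $f=uy$. The derivatives $y'$ form a space of dimension $N-1$. Let $G'_{l,i}$ be its coefficients. Then
\[
\frac{f^{(n)}}{n!}=\frac{u^{(n)}}{n!}\,y+\sum_{l=1}^n\frac{u^{(n-l)}}{(n-l)!}\cdot\frac1l\sum_{i=0}^{N-2}G'_{l-1,i}\,y^{(i+1)} .
\]
Expand the derivatives of $y=f/u$ by Leibniz's rule. The bound follows by induction, since $v(l)\le e\lfloor\log_pn\rfloor$.
\end{proof}

We will twice use the following implication, valid for $n\ge1$, $a\ge0$ and $\beta\ge1$:
\begin{equation}\label{E:elementary}
n\le a+\beta\log_2n\quad\Longrightarrow\quad n\le2a+2\beta\log_2(2\beta).
\end{equation}
It holds because $\log_2(n/2\beta)\le n/2\beta$.

\begin{proposition}\label{P:disc}
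Let $\gamma$ be a Coleman section on a disc $D$, and let $0\ne F\in M$. Let $\nu$ be the number of zeros of $\omega_N$ in $D$. Suppose that $f=F\circ j_\gamma$ has $n\ge1$ zeros with $v(t)\ge1$, counted with multiplicity. Then
\[
n\le\nu+(N-1)\big(1+e\lfloor\log_pn\rfloor\big).
\]
In particular, $n\le eN^2g\lambda$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:DR} to the span of $f_1,\dots,f_N$, and let $w$ be the Wronskian of these functions with respect to $d/dt$. By Cramer's rule $wG_{n,i}$ is analytic, so $v_1(wG_{n,i})\ge v_s(wG_{n,i})$ for $0<s<1$. Since $w$ has $\nu$ zeros, we also have $v_1(w)\le v_s(w)+\nu$. Letting $s\to0$ gives
\[
v_1(G_{n,i})\ge-\nu-(N-1)e\lfloor\log_pn\rfloor .
\]

By the theory of Newton polygons, $n$ is a dominant exponent of $f$ at $1$. The constant term of $f^{(n)}/n!$ is the $n$th coefficient of $f$, so $v_1(f^{(n)}/n!)\le v_1(f)-n$. On the other hand, $v_1(f^{(i)})\ge v_1(f)-(N-1)$ for $i<N$. Substituting these estimates into $f^{(n)}/n!=\sum G_{n,i}f^{(i)}$ proves the first inequality.

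Finally, $\nu+N-1\le N^2g$. So \eqref{E:elementary} gives $n\le2N^2g+2eN\lambda\le eN^2g\lambda$.
\end{proof}

\subsection{Zeros on an annulus}
Here we use the whole chain $\omega_1,\dots,\omega_N$.

\begin{proposition}\label{P:annulus}
Let $\gamma$ be a Coleman section on an annulus $D$, with $R$ as in \eqref{E:log}. Let $0\ne F\in M$ satisfy $RF=0$. Then $f=F\circ j_\gamma$ has at most $5eN^5g\lambda$ zeros in $D(K)$.
\end{proposition}

\begin{proof}
Since $RF=0$, we have $f=F\circ j_\sigma$. So $f$ is a Laurent series, and it is nonzero by Lemma~\ref{L:dense}. The number of its zeros with $1\le v(t)\le\alpha-1$ is the largest dominant exponent at $1$ minus the smallest dominant exponent at $\alpha-1$. Reversing the coordinate exchanges the two ends of $D$. It therefore suffices to show that the dominant exponents at $1$ are at most
\begin{equation}\label{E:exponent}
8N^2g+2eN^5g\lambda,
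\end{equation}
since twice this number is at most $5eN^5g\lambda$.

Put $\theta=t\,d/dt$, $w_0=1$, and $w_i=\Wr_\theta(f_1,\dots,f_i)$. For $0\le i\le N-1$, put
\[
y_i=\Wr_\theta(f_1,\dots,f_i,f)/w_{i+1}.
\]
Then $y_0=f$, and $y_{N-1}$ is constant. Jacobi's identity for Wronskians gives
\begin{equation}\label{E:chain}
\theta y_{i-1}=\frac{w_{i+1}w_{i-1}}{w_i^2}\,y_i\qquad(1\le i\le N-1).
\end{equation}

By Proposition~\ref{P:global}, the $w_i$ are analytic on $D$, and together they have at most $N^3g/3$ zeros. So there is a closed interval $I\subset(0,1)$ of length $1/(N^3g)$ such that no $w_i$ has a zero with $v(t)\in I$. By \eqref{E:chain}, each $y_i$ is a Laurent series over $I$. Each $w_i$ has a single dominant exponent $o_i$ on $I$, and $|o_i|\le N^2g$ by Lemma~\ref{L:slope}. Put $b_i=o_{i+1}-2o_i+o_{i-1}$. A sum of consecutive $b_i$ telescopes, so its absolute value is at most $4N^2g$.

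Let $s_0$ be the right endpoint of $I$. Put $\delta=1/(N^4g)$ and $s_i=s_0-i\delta\in I$. If $y_i\ne0$, let $n_i$ be its largest dominant exponent at $s_i$. We claim that if $n_{i-1}>0$, then $y_i\neq0$ and
\begin{equation}\label{E:step}
n_i+b_i\ge n_{i-1}-v(n_{i-1})/\delta .
\end{equation}
Indeed, write $y=y_{i-1}$, $n=n_{i-1}$ and $s=s_{i-1}$. The $n$th term of $\theta y$ is nonzero, and it shows that
\[
v_{s-\delta}(\theta y)\le v_s(y)+v(n)-n\delta\le v_s(\theta y)+v(n)-n\delta .
\]
By \eqref{E:chain}, $n_i+b_i$ is a dominant exponent of $\theta y$ at $s-\delta$. Hence $v_s(\theta y)\le v_{s-\delta}(\theta y)+(n_i+b_i)\delta$. Adding the two inequalities proves \eqref{E:step}.

The dominant exponents of $f$ at $1$ are at most $n_0$, so we may assume $n_0>0$. Since $y_{N-1}$ is constant, the claim shows that there is a first index $i_0\le N-1$ with $n_{i_0}\le0$. Let $n$ be the largest of $n_0,\dots,n_{i_0-1}$. Sum \eqref{E:step} from the index where $n$ occurs up to $i_0$. This gives
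\[
n\le4N^2g+Ne\delta^{-1}\log_2n=4N^2g+eN^5g\log_2n .
\]
By \eqref{E:elementary}, $n$ is at most \eqref{E:exponent}, and so is $n_0$.
\end{proof}

\section{Bounding the Chabauty--Kim Set}\label{S:proofs}

The results of the last two sections combine into the following statement.

\begin{proposition}\label{P:piece}
Let $\gamma$ be a Coleman section on a disc or annulus $D$. Let $S\subset D(K)$ and $Y=j_\gamma(S)$. Suppose that $\sum_{i=0}^mH_Y(i)<N:=N_m$. Then $\#S\le eN^2g\lambda$ if $D$ is a disc, and $\#S\le5eN^5g\lambda$ if $D$ is an annulus.
\end{proposition}

\begin{proof}
We may assume that $S$ is nonempty, so $N\ge2$. Apply Lemma~\ref{L:sweep}, with $\xi=0$ on a disc and $\xi=R$ on an annulus. Then apply Proposition~\ref{P:disc} or Proposition~\ref{P:annulus} to the resulting function, with $M=W_m$.
\end{proof}

The sum of these bounds over $6qg$ discs and $3g$ annuli is $B(N)$.

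\subsection{The local bounds}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:series}, $N_m$ is bounded below by a positive multiple of $m^{\dim A}$. Also $H_Z(m)=O(m^{\dim Z})$, so the left side of \eqref{E:hilbert} is $O(m^{\dim Z+2})$. This proves the first assertion.

Let $D$ be one of the discs or annuli of Proposition~\ref{P:cover}, and let $S=\{x\in D(K):j(x)\in Z\}$. Take $\gamma$ and $\xi$ as in Lemma~\ref{L:vologodsky}. Then $Y=j_\gamma(S)$ lies in $Z^\xi$. By Lemma~\ref{L:sweep},
\[
\sum_{l=0}^mH_Y(l)\le\sum_{l=0}^m\sum_{i=0}^lH_Z(i)=\sum_{i=0}^m(m-i+1)H_Z(i)<N_m .
\]
Apply Proposition~\ref{P:piece} and sum over $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:coleman}]
The residue classes of the points of $\scrX^{\sm}(\F_q)$ are disjoint discs covering $X(K)$. On the $K$-points of each, $j=j_\gamma$ for a Coleman section $\gamma$, by Lemma~\ref{L:vologodsky}. Apply Proposition~\ref{P:disc}, with $M$ the span of the translates of $F$. By hypothesis $p>\nu+2(N-1)$. If $l=\lfloor\log_pn\rfloor\ge1$, then $n\ge lp>\nu+(N-1)(1+l)$, a contradiction. So $n\le\nu+N-1$. The numbers $\nu$ sum to at most $N(N-1)(g-1)$.
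\end{proof}

\subsection{Local conditions}
We now take the setup of Theorem~\ref{T:global}, with $K=\Q_p$. We need the comparison theorems for path torsors, in the following form.
\begin{itemize}
\item[(a)] The \'etale path torsors are de Rham. The functor $D_{\dR}$ takes them to the de Rham path torsors, compatibly with composition and Hodge filtrations \cite[\S1]{Bet2}.
\item[(b)] Over a finite extension $L/\Q_p$ where $X$ has semistable reduction, they are semistable. The functor $D_{\st}$ takes them to the log crystalline path torsors, with their Frobenius and monodromy operators \cite{AIK}.
\end{itemize}
Let $U=D_{\dR}(U^{\et})$. By (a), the points of $F^0P_x(\Q_p)$ are the Galois-invariant points of $P_x^{\et}(B_{\dR}^+)$. Let $L_0$ be the maximal unramified subfield of $L$. Put $\mathsf B=B_{\st}\otimes_{L_0}L$, with its $L$-linear Frobenius $\Phi$ and its monodromy operator $\mathsf N$.

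The representation $V_n$ is a subquotient of the $n$th tensor power of the rational Tate module of the Jacobian. By Faltings' semisimplicity theorem, it is a direct summand. So at every prime its Weil--Deligne representation is pure of weight $-n$, and the kernel of monodromy has negative Frobenius weights. Therefore
\begin{equation}\label{E:pure}
V_n^{G_{L'}}=0\quad(L'/\Q_\ell\text{ finite}),\qquad (V_n\otimes\mathsf B)^{G_L,\,\Phi=1,\,\mathsf N=0}=0 .
\end{equation}
In particular $a_n=\dim D_{\dR}(V_n)/F^0$. By \eqref{E:series}, the numbers $N_m$ of Theorem~\ref{T:global} are therefore the dimensions of the spaces $W_m$.

The next two lemmas show that each local condition depends on one integer parameter.

\begin{lemma}\label{L:ell}
Let $\ell\ne p$. There are a finite extension $L_\ell/\Q_\ell$ and a partition of $X(\Q_\ell)$ into at most $5g-5$ sets with the following property. On each set, $P_y^{\et}|_{G_{L_\ell}}$ is represented by the cocycle
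\[
\sigma\mapsto\exp\big(k_\ell(y)\chi_\ell(\sigma)R_\ell\big)\,c_\ell(\sigma),
\]
where $k_\ell(y)\in\Z$. Here $\chi_\ell\colon G_{L_\ell}\to\Q_p$, $R_\ell\in\Lie U^{\et}$ and $c_\ell$ depend only on the set.
\end{lemma}

\begin{proof}
Choose $L_\ell$ so that $X$ has split semistable reduction over it. Partition the points according to the vertex or open edge of the stable graph to which they retract. There are at most $2g-2$ vertices and $3g-3$ edges.

Points reducing to the same component of a regular semistable model have isomorphic path torsors \cite{BeD}. So at a vertex we may take $R_\ell=0$.

An edge corresponds to an annulus, whose geometric pro-$p$ fundamental group is $\Z_p(1)$ by \cite[\S6.3]{Ber93}. Fix a point $y_0$ of the annulus. The torsor of paths from $y_0$ to $y$ is then pushed out from the Kummer torsor of $t(y)/t(y_0)$. Now $H^1(G_{L_\ell},\Q_p(1))\cong\Q_p$ by the valuation. So this Kummer class is an integer multiple of the class $\chi_\ell$ of a uniformizer. Composing with a fixed path from $b$ to $y_0$ gives the formula.
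\end{proof}

\begin{lemma}\label{L:p}
Let $D$ be a disc or annulus in $X_{\Q_p}$, and let $L$ be large enough. There are $G_L$-invariant points $\delta_x\in P_x^{\et}(\mathsf B)$, for $x\in D(\Q_p)$, whose de Rham realizations are the values of a Coleman section $\gamma$, and which satisfy
\[
\Phi\delta_x=\delta_x\phi_0,\qquad\delta_x^{-1}\mathsf N\delta_x=\nu_0+k(x)\nu_1 .
\]
Here $\phi_0\in U^{\et}(\mathsf B)$ and $\nu_0,\nu_1\in\Lie U^{\et}\otimes\mathsf B$ do not depend on $x$.
\end{lemma}

\begin{proof}
Take a semistable model as in Lemma~\ref{L:vologodsky}. Let $\epsilon_x$ be the Frobenius-invariant lift of the path from $x_0$ to $x$ inside $D$. By (b), it is a $G_L$-invariant \'etale path with coefficients in $\mathsf B$.

For each branch of the logarithm, the de Rham realization of $\epsilon_x$ is the transport \eqref{E:log} computed with that branch. Changing $\Log p$ by $\kappa$ composes the realization map with $\exp(\pm\kappa\mathsf N)$, where the sign is a matter of convention \cite[\S5]{HK}. It multiplies \eqref{E:log} by $\exp(\kappa k(x)R)$, and it has no effect on a disc. Differentiating in $\kappa$ shows that $\epsilon_x^{-1}\mathsf N\epsilon_x$ is $k(x)$ times a fixed element.

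Now fix any $G_L$-invariant point $\delta_{x_0}$ of $P^{\et}_{x_0}(\mathsf B)$, and put $\delta_x=\epsilon_x\circ\delta_{x_0}$.
\end{proof}

\subsection{The global bound}

\begin{proof}[Proof of Theorem \ref{T:global}]
We have $M_m=O(m^{s+2+\sum d_n})$, while $N_m$ grows like $m^{\sum a_n}$. So $M_m<N_m$ for large $m$.

For each $x\in X(\Q_p)_U$, choose a global class and local points $y_\ell\in X(\Q_\ell)$ as in the definition. Fix a disc or annulus $D$ from Proposition~\ref{P:cover}. For each bad $\ell\ne p$, fix one of the sets of Lemma~\ref{L:ell}. Let $S$ be the set of $x\in X(\Q_p)_U\cap D$ whose points $y_\ell$ lie in the fixed sets. Let $\gamma$ be as in Lemma~\ref{L:p}, and put $Y=j_\gamma(S)$. We will show that
\begin{equation}\label{E:goal}
\sum_{i=0}^mH_Y(i)\le M_m .
\end{equation}
The theorem then follows from Proposition~\ref{P:piece}, on summing over $D$ and over the at most $(5g-5)^s$ choices of sets.

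\smallskip
\emph{Step 1: a system of equations.} Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $p$, $\infty$ and the bad primes. Path torsors are unramified at the good primes $\ell\neq p$. So the class attached to $x\in S$ is represented by a continuous cocycle $c\colon G\to U^{\et}(\Q_p)$. By Lemma~\ref{L:ell}, by (a), and by Lemma~\ref{L:p}, there are $r_\ell\in U^{\et}(\Q_p)$, $h\in U^{\et}(B^+_{\dR})$ and $u\in U^{\et}(\mathsf B)$ such that
\begin{equation}\label{E:system}
\begin{aligned}
c(\sigma\tau)&=c(\sigma)\,\sigma(c(\tau))&&(\sigma,\tau\in G),\\
c(\sigma)&=r_\ell^{-1}\exp(k_\ell\chi_\ell(\sigma)R_\ell)\,c_\ell(\sigma)\,\sigma(r_\ell)&&(\sigma\in G_{L_\ell}),\\
c(\sigma)\sigma(h)&=h&&(\sigma\in G_{\Q_p}),\\
c(\sigma)\sigma(u)&=u&&(\sigma\in G_L),\\
\Phi u&=u\phi_0,\qquad u^{-1}\mathsf Nu=\nu_0+k\nu_1 .
\end{aligned}
\end{equation}
Here $h$ represents a point of $F^0P_x$ and $u$ represents $\delta_x$. So $j_\gamma(x)$ is the class of $u^{-1}h\in U(L)$.

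For each $x$ separately we may make two kinds of change, which preserve both \eqref{E:system} and $j_\gamma(x)$. For $w\in U^{\et}(\Q_p)$, we may replace $(c(\sigma),r_\ell,h,u)$ with $(w^{-1}c(\sigma)\sigma(w),\,r_\ell w,\,w^{-1}h,\,w^{-1}u)$. We may also multiply $h$ on the right by an element of $F^0U(\Q_p)$.

\smallskip
\emph{Step 2: coordinates on $S$.} We construct functions $S\to\Q_p$ with assigned weights, which we call generators. We begin with the $s+1$ functions $k$ and $k_\ell$, each of weight $1$. Let $\Lambda_n$ be the span of the monomials of weight at most $n$ in the generators. Say that a map from $S$ to a $\Q_p$-vector space $E$ has weight at most $n$ if it lies in $\Lambda_n\otimes E$.

Split $\Lie U^{\et}=\bigoplus V_n$ as a vector space. Let $z_n(x)$ be the tuple of $V_n$-components of the logarithms of $c$, the $r_\ell$, $h$ and $u$. We claim that, after adding at most $d_n$ generators of weight $n$ for each $n$ and making changes as in Step~1, every $z_n$ has weight at most $n$.

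Suppose this has been arranged for $z_1,\dots,z_{n-1}$. By the Baker--Campbell--Hausdorff formula, the $V_n$-component of \eqref{E:system} has the form $\partial z_n(x)=\rho(x)$. Here $\rho$ is built from $z_1,\dots,z_{n-1}$, $k$ and the $k_\ell$, and it has weight at most $n$. The map $\partial$ is $\Q_p$-linear and independent of $x$. Each $\rho(x)$ lies in the image of $\partial$. Applying a linear section of $\partial$ to $\rho$, we write $z_n=z'+z''$, where $z'$ has weight at most $n$ and $z''$ takes values in $\ker\partial$.

An element of $\ker\partial$ consists of a cocycle $G\to V_n$ together with trivializations of it in $V_n$ over each $L_\ell$, in $V_n\otimes B_{\dR}^+$ over $\Q_p$, and in $(V_n\otimes\mathsf B)^{\Phi=1,\mathsf N=0}$ over $L$. Restriction to a subgroup of finite index is injective on $H^1$ with these coefficients. So the class of the cocycle is trivial at the bad primes $\ell\ne p$ and crystalline at $p$. This gives a linear map $\ker\partial\to H^1_f(G_\Q,V_n)$.

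By \eqref{E:pure}, the trivializations of the first and third kinds are unique. So the kernel of this map is spanned by the tuples coming from coboundaries and by the elements of $F^0D_{\dR}(V_n)$ in the $h$-component. These are exactly the modifications of $z_n$ produced by the changes of Step~1 which lie in the $n$th term of the lower central series. Here we use that $F^0D_{\dR}$ is exact on de Rham representations. Such changes do not alter $z_1,\dots,z_{n-1}$.

We may therefore arrange that $z''$ takes values in a fixed space of dimension at most $d_n$. Adding its coordinates as generators of weight $n$ proves the claim.

\smallskip
\emph{Step 3: counting.} By the claim, the $V_n$-component of $\log(u^{-1}h)$ has weight at most $n$. Let $F\in W_i$ be defined over $\Q_p$; such functions span $W_i$. Under $U_{B_{\dR}}\cong U^{\et}_{B_{\dR}}$, it is a polynomial of weighted degree at most $i$. So $F\circ j_\gamma|_S$ lies in $\Lambda_i\otimes B_{\dR}$. As it takes values in $L$, it lies in $\Lambda_i\otimes L$.

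Hence $H_Y(i)\le\dim\Lambda_i$. This is at most the coefficient of $T^i$ in $(1-T)^{-s-2}\prod(1-T^n)^{-d_n}$. Summing over $i\le m$ gives \eqref{E:goal}.
\end{proof}

\begin{remark}\label{R:tamagawa}
Let $n_\ell$ be the number of classes of path torsors of points of $X(\Q_\ell)$. At any bad prime $\ell\neq p$, we may fix this class instead of using Lemma~\ref{L:ell}. The generator $k_\ell$ is then not needed. So $\ell$ is no longer counted in $s$, and the bound acquires the factor $n_\ell$, as in \cite{BD,Bet}.
\end{remark}

\section{Examples}\label{S:examples}

\begin{example}[Depth one]
Let $X/\Q$ have a rational point, and suppose that its Jacobian $J$ has rank $r\le g-3$. Take for $U$ a three-dimensional quotient of $\Lie J_{\Q_p}$ which kills the logarithms of $J(\Q)$, and take $Z=\{0\}$. Then \eqref{E:hilbert} holds with $m=1$ and $N_1=4$. With $p=2$, Theorem~\ref{T:main} gives $\#X(\Q)=O(g^2\log g)$. This is Theorem~\ref{T:KRZB} up to the constant and a logarithm.
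\end{example}

\begin{example}[Quadratic Chabauty]
Suppose that $J$ has N\'eron--Severi rank $\rho$ over $\Q$ and $p^\infty$-Selmer rank $r_p$. There is a quotient $U^{\et}$ with $V_1=V_pJ$ and $V_2=\Q_p(1)^{\rho-1}$; see \cite[\S1.2]{Bet}. For it, $(d_1,d_2)=(r_p,0)$ and $(a_1,a_2)=(g,\rho-1)$. If $r_p\le g+\rho-4$, then Remark~\ref{R:tamagawa} gives
\[
\#X(\Q_p)_U\le C(g,p)\prod_{\ell\ne p}n_\ell
\]
for every reduction type at $p$. If $\rho\ge2$ and $r_p\le g-2$, one may use a single copy of $\Q_p(1)$, with $m=2$ and $N_2=\binom{g+2}2+1$. The constant is then polynomial in $g$.
\end{example}

\begin{example}[Codimension one]\label{ex:codim1}
Let $p$ be odd and $n\ge2$. Let $E/\Q_p$ be the Tate curve with parameter $p^n$, in its standard Weierstrass form. The classes of $p,p^2,\dots,p^{n-1}$ are torsion points of $E(\Q_p)$. They reduce to the node, so their $x$-coordinates are integral.

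Choose $c\in\Q_p$ with $v(c)<0$ which is not the $x$-coordinate of a point of order $2$. Let $X\to E$ be the double cover $z^2=1-x/c$. It is branched at two points, so $X$ has genus $2$. At each of the torsion points above, $1-x/c\equiv1\pmod p$. So they lift to $2(n-1)$ points of $X(\Q_p)$.

Take one of these as the base point. The integral of the pullback of the invariant differential of $E$ vanishes at all of them. Thus $j$ maps $2(n-1)$ points into a line in the plane $A=\Lie J$, while $g$, $K$ and the Hilbert function of the line do not depend on $n$. So Theorem~\ref{T:main} has no analogue in codimension one, and the special fiber cannot be removed from Theorem~\ref{T:coleman}.
\end{example}

\end{document}
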